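\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\makeatletter
\def\paragraph{\@startsection{paragraph}{4}%
\z@\z@{-\fontdimen2\font}{\normalfont\bfseries}}
\makeatother

\numberwithin{equation}{subsection}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thmi}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{construction}[lem]{Construction}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\msf}[1]{\mathsf{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spa}{Spa}
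\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\eq}{eq}
\newcommand{\oc}{\mathrm{oc}}
\newcommand{\adm}{\mathrm{adm}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\proet}{\mathrm{pro\acute{e}t}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\UCov}{\mathbf{UCov}}
\newcommand{\Et}{\mathbf{\acute{E}t}}
\newcommand{\UFEt}{\mathbf{UF\acute{E}t}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\GSet}[1]{#1\text{-}\mathbf{Set}}

\title{De Jong coverings and pro-\'etale local systems revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an adic space $X$, Achinger, Lara and Youcis identified the locally constant sheaves on Scholze's pro-\'etale site with the spaces which \'etale locally on $X$ are disjoint unions of finite \'etale coverings. We give a short proof of their theorem, which needs no auxiliary site and no descent theorem for infinite coverings. We also reprove their answers to two questions of de~Jong, without the theory of geometric coverings or a reduction to curves.
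\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an analytic, locally strongly Noetherian adic space. Write $\Et_X$ for the category of \'etale $X$-spaces, and $\UFEt_X$ for the full subcategory of disjoint unions of finite \'etale ones. Let $\tau\in\{\oc,\adm,\et\}$ stand for covers by overconvergent opens, by arbitrary opens, or by \'etale maps. An object $Y$ of $\Et_X$ belongs to $\Cov^\tau_X$ if $Y_U$ lies in $\UFEt_U$ for all members $U$ of some $\tau$-cover of $X$, and disjoint unions of such objects form the category $\UCov^\tau_X$. The case $\tau=\oc$ was studied by de~Jong \cite{dJ}, and the other two by Achinger, Lara and Youcis \cite{ALY}. In this paper we give simpler proofs of the three theorems in the introduction of \cite{ALY}. The statements are all due to those authors.

\medskip

\paragraph{Pro-\'etale local systems}
The main theorem of op.\ cit.\ is the following \cite[Theorem~4.4.1]{ALY}. Here $h^\sharp_{Y,\proet}$ is the sheafification of the presheaf represented by $Y$, and $\Loc(X_\proet)$ is the category of locally constant sheaves of sets.

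\begin{thmi}[See Theorem~\ref{main}]\label{intro main}
The functor $Y\mapsto h^\sharp_{Y,\proet}$ is an equivalence from $\Cov^\et_X$ to $\Loc(X_\proet)$.
\end{thmi}

The only earlier proof we know is the one in \cite[\S4]{ALY}. It classifies locally constant sheaves on the site of profinite $G$-sets, carries the result to the pro-finite \'etale site of $X$, and compares that site with $X_\proet$ through the theory of coherent topoi. It then globalizes by a descent theorem of Warner \cite[Corollary~3.1.9]{Warner}.

We use none of these four steps. Our starting point is that two sections of a locally constant sheaf $\mc F$ agree on a clopen set. So the image of a section of $\mc F$ over a connected Galois cover $V$ is $V/H$, where $H$ is the stabilizer of the section. A local version of this remark shows that $\mc F$ is a union of open pieces of such quotients, and these pieces glue to the required covering space. The proof occupies Section~\ref{s:proet} and is independent of the rest of the paper.

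The closest model for this argument is the treatment of schemes by Bhatt and Scholze \cite[\S7.3]{BS}. Lemma~\ref{finite level} uses the argument of \cite[Lemma~5.1.4]{BS}, as does \cite{ALY}. Proposition~\ref{criterion}(a) is a statement of the kind found in \cite{CT} and \cite{Warner}, but the case we need has a direct proof.

\medskip

\paragraph{The questions of de Jong}
To describe local systems by a fundamental group one needs a second result \cite[Theorem~3.3.1]{ALY}. For a geometric point $\ov x$ of $X$, put $F_{\ov x}(Y)=\Hom_X(\ov x,Y)$.

\begin{thmi}[See Theorem~\ref{tame}]\label{intro tame}
If $X$ is a connected rigid space over a non-archimedean field, then $(\UCov^\tau_X,F_{\ov x})$ is a tame infinite Galois category for each $\tau$ and each $\ov x$.
\end{thmi}

In \cite{ALY} this is deduced from the main theorem of \cite{Arcs}, which rests on geometric arcs in curves and on connecting points by chains of curves. We keep de~Jong's strategy of showing, by transport along paths and compactness, that all fiber functors are isomorphic. Our paths come from Berkovich's contraction of a polydisc and from Noether normalization (cf.\ \cite[\S3.2 and \S6.1]{Ber}). We lift them to an absolute integral closure, where finite \'etale maps become topological coverings. The lifted paths take the place of the geometric arcs of \cite{Arcs}.

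Finally, we include a streamlined form of the example in \cite[\S2.1]{ALY}.

\begin{thmi}[See Proposition~\ref{example}]
If $X$ is an affinoid annulus with distinct radii over a non-archimedean field of characteristic $p>0$, then $\Cov^\oc_X\neq\Cov^\adm_X$.
\end{thmi}

\subsection*{Notation and conventions}
All adic spaces are analytic and locally strongly Noetherian, and hence locally connected. Products without a subscript are taken over $X$. The generizations of a point $u$ form a chain ending in a rank one point $u^{\max}$. A \emph{Galois cover} is a finite \'etale torsor under a finite group. We use freely that \'etale maps are open, that representable presheaves on $X_\et$ are sheaves, and that the finite \'etale covers of a connected space form a Galois category (see \cite{Huber} and \cite[\S4]{DLLZ}).

The letter $K$ denotes a non-archimedean field, and a rigid $K$-space is an adic space locally of finite type over $K$. For such a space, affinoid means $K$-affinoid, $[X]$ is the set of rank one points, and $\mc H(x)$ is the completed residue field at $x\in[X]$. If $X$ is affinoid, we give $[X]$ the topology of the Berkovich spectrum. This is also the quotient topology for $u\mapsto u^{\max}$.

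\section{Locally constant sheaves on the pro-\'etale site}\label{s:proet}

In this section we prove Theorem~\ref{intro main}. After recalling two foundational facts, we give a criterion for a sheaf to be representable and check it for locally constant sheaves.

\subsection{Recollections on the \'etale and pro-\'etale sites}\label{ss:recall}

A \emph{chart} of $X$ is a diagram $N\subseteq V\to W$, where $W\subseteq X$ is an affinoid open, $V\to W$ is a Galois cover, and $N$ is a connected rational subset of $V$. By \cite[Lemma~2.2.8]{Huber}, an \'etale map is, locally on source and target, an open immersion followed by a finite \'etale map. Passing to a Galois closure gives our first fact.
\begin{enumerate}[(A)]
\item Every object of $\Et_X$ has an \'etale cover by charts $N$. If $X$ is affinoid, the opens $W$ may be taken rational.
\end{enumerate}

We use the site $X_\proet$ of \cite[\S3]{Sch}, with the covers of \cite{SchErr} and \cite[\S5.1]{BMS}. These are the jointly surjective families of maps $\varprojlim_{\mu<\lambda}\msf U_\mu\to\msf U$, where $\lambda$ is an ordinal, $\msf U_0\to\msf U$ is \'etale, and $\msf U_\mu\to\varprojlim_{\mu'<\mu}\msf U_{\mu'}$ is finite \'etale and surjective for $\mu>0$. For $U$ in $\Et_X$, call a cover $\msf U=\{U_i\}\to U$ \emph{pro-finite} if every $U_i$ is finite \'etale over $U$. Any cover of $X$ is then refined by pro-finite covers of connected affinoids $U$ which form an \'etale cover of $X$.

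Let $\nu\colon\Sh(X_\proet)\to\Sh(X_\et)$ be the natural morphism. Our second fact is \cite[Lemma~3.16]{Sch} in degree zero.
\begin{enumerate}[(A),start=2]
\item For a sheaf $\mc G$ on $X_\et$ and a quasi-compact and quasi-separated object $\{U_i\}$ of $X_\proet$, one has $(\nu^*\mc G)(\{U_i\})=\varinjlim\mc G(U_i)$.
\end{enumerate}
Loc.\ cit.\ treats abelian sheaves. The case of sets follows, as both sides commute with equalizers and $\mc G$ is the equalizer of the two maps of sheaves of sets $\mc A\rightrightarrows\mathbf Z[\mc A\sqcup_{\mc G}\mc A]$, where $\mc A=\mathbf Z[\mc G]$.

By (B) we have $\nu_*\nu^*\mc G=\mc G$, so the functor $Y\mapsto h^\sharp_{Y,\proet}=\nu^*h_{Y,\et}$ is fully faithful on $\Et_X$. \emph{From now on we regard $\Et_X$ as a full subcategory of $\Sh(X_\proet)$.} The inclusion preserves finite limits and disjoint unions, and takes surjections to epimorphisms. In particular a monomorphism in $\Et_X$ is an open immersion, since the map onto its open image is an isomorphism of sheaves.

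\subsection{A representability criterion}

Following the usage of topos theory, we call a sheaf $\mc F$ on $X_\proet$ \emph{decidable} if its diagonal is the preimage of $0$ under a map from $\mc F\times\mc F$ to the constant sheaf $\underline{\{0,1\}}=X\sqcup X$. Such a map is unique, so its existence is a local question. Hence locally constant sheaves are decidable.

Suppose that $\mc F$ is decidable and that $U\to\mc F$ and $U'\to\mc F$ are sections over objects of $\Et_X$. By full faithfulness, the resulting map $U\times U'\to X\sqcup X$ is a morphism of adic spaces. Therefore
\begin{equation}\label{clopen}
U\times_{\mc F}U'\ \text{ is a clopen subspace of }\ U\times U'.
\end{equation}
We say that a family of sections $U_a\to\mc F$ \emph{generates} $\mc F$ if it is jointly epimorphic.

\begin{prop}\label{criterion}
Let $\mc F$ be a decidable sheaf on $X_\proet$.
\begin{enumerate}[(a)]
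\item If $\mc F$ is generated by sections over \'etale $X$-spaces, then it lies in $\Et_X$.
\item If $X$ is connected and $\mc F$ is generated by sections over finite \'etale $X$-spaces, then it lies in $\UFEt_X$.
\end{enumerate}
\end{prop}

Both parts come from computing the image of a single section. Let $V$ be a Galois cover of an open subset of $X$, with group $G$. Let $N\subseteq V$ be open and let $s\colon N\to\mc F$ be a section. For $g\in G$, denote by $E_g$ the subspace of $N\cap g^{-1}N$ on which $s=s\circ g$. It is clopen by \eqref{clopen}.

\begin{lem}\label{image}
Let $H\subseteq G$ be a subgroup such that $E_g=N\cap g^{-1}N$ for $g\in H$ and $E_g=\emptyset$ for $g\notin H$. Then the image of $s$ is isomorphic to the (open) image of $N$ in $V/H$.
\end{lem}

\begin{proof}
The maps $v\mapsto(v,gv)$ identify $\coprod_g(N\cap g^{-1}N)$ with $N\times N$, and $\coprod_gE_g$ with $N\times_{\mc F}N$. The hypothesis thus says that $N\times_{\mc F}N=N\times_{V/H}N$. Both images are the quotient of $N$ by this equivalence relation.
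\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
We begin with (b). Here $\mc F$ is generated by sections $s$ over connected Galois covers $V\to X$. With $N=V$, each $E_g$ is either $V$ or empty. So the image of $s$ is $V/H$, where $H$ is the stabilizer of $s$. Thus $\mc F$ is a union of subsheaves which are connected and finite \'etale over $X$. If $Z$ and $Z'$ are two of them, then $Z\cap Z'=Z\times_{\mc F}Z'$ is finite \'etale over each by \eqref{clopen}. If it is non-empty, it surjects onto both, and $Z=Z'$. Hence $\mc F$ is the disjoint union of the distinct subsheaves $Z$.

For (a), fact (A) shows that $\mc F$ is generated by sections $s$ over charts $N\subseteq V\to W$. Fix such a section and a point $u\in N$. We claim that Lemma~\ref{image} applies after shrinking $N$ around $u$. Put $\eta=u^{\max}$ and
\[
H=\{g\in G: g\eta=\eta\text{ and }\eta\in E_g\}.
\]
This is a subgroup, namely the stabilizer of the germ of $s$ at $\eta$. Let $B_g$ be the locus where the hypothesis of the lemma fails: it is $(N\cap g^{-1}N)\setminus E_g$ if $g\in H$, and $E_g$ otherwise. Consider the quasi-compact opens
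\[
B_g\cap N'\cap g^{-1}N'\subseteq V,
\]
where $N'$ runs over the quasi-compact open neighborhoods of $u$ in $N$. Suppose that a point $v$ lies in all of them. Then $v$ and $gv$ are generizations of $u$, so $v^{\max}=\eta$ and $g\eta=(gv)^{\max}=\eta$. As $B_g$ is open, it contains $\eta$. This contradicts the definition of $H$, whether or not $g\in H$. Since $V$ is compact in the constructible topology, one of the displayed sets is empty. As $G$ is finite, a single $N'$ works for all $g$, which proves the claim.

It follows that $\mc F$ is a union of subsheaves $Y_a$ lying in $\Et_X$. By \eqref{clopen}, each $Y_a\cap Y_b$ lies in $\Et_X$, so it is an open subspace of $Y_a$ and of $Y_b$. Glue the $Y_a$ along these opens to an \'etale $X$-space $Y$. Then $Y$ and $\mc F$ are both the coequalizer of $\coprod(Y_a\cap Y_b)\rightrightarrows\coprod Y_a$.
\end{proof}

\subsection{Main result}

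The generators required by Proposition~\ref{criterion} are supplied by the following lemma.

\begin{lem}[{cf.\ \cite[Lemma~5.1.4]{BS}}]\label{finite level}
Let $X$ be affinoid, and let $\mc F$ be a sheaf which is constant on a pro-finite cover $\msf U=\{U_i\}$ of $X$. Then $\mc F$ is generated by sections over the $U_i$.
\end{lem}

\begin{proof}
Fix an isomorphism $\mc F|_{\msf U}\simeq\underline S$. The projection $\coprod_S\msf U\simeq\mc F\times\msf U\to\mc F$ is an epimorphism, so it suffices to prove that $\mc F(\msf U)=\varinjlim\mc F(U_i)$. Applying (B) to $\underline S$ gives $\varinjlim\mc F(U_i\times\msf U^n)=\mc F(\msf U\times\msf U^n)$ for $n\geq1$. Since $\msf U\to X$ is a cover and filtered colimits commute with equalizers, we get
\begin{align*}
\varinjlim\mc F(U_i)&=\varinjlim\eq\bigl(\mc F(U_i\times\msf U)\rightrightarrows\mc F(U_i\times\msf U^2)\bigr)\\
&=\eq\bigl(\mc F(\msf U\times\msf U)\rightrightarrows\mc F(\msf U\times\msf U^2)\bigr)=\mc F(\msf U).\qedhere
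\end{align*}
\end{proof}

\begin{thm}\label{main}
For every adic space $X$, the embedding $\Et_X\to\Sh(X_\proet)$ restricts to an equivalence $\Cov^\et_X\simeq\Loc(X_\proet)$.
\end{thm}

\begin{proof}
Let $Y$ be in $\Cov^\et_X$. To see that it is locally constant, we may assume that $X$ is connected and affinoid and that $Y$ is in $\UFEt_X$. Well-order a set of representatives $(V_\mu)_{\mu<\lambda}$ of the connected Galois covers of $X$. The tower $\msf U_\mu=\prod_{\mu'\leq\mu}V_{\mu'}$ exhibits $\prod_\mu V_\mu$ as a cover of $X$. On this cover every finite \'etale $X$-space becomes constant, and hence so does $Y$.

Conversely, let $\mc F$ be locally constant, and so decidable. Choose an \'etale cover of $X$ by connected affinoids $U$ such that $\mc F$ is constant on a pro-finite cover of each. By Lemma~\ref{finite level}, each $\mc F|_U$ is generated by sections over finite \'etale $U$-spaces. Taken together these sections generate $\mc F$, so $\mc F$ is an \'etale $X$-space $Y$ by Proposition~\ref{criterion}(a). By Proposition~\ref{criterion}(b), each $Y_U$ lies in $\UFEt_U$.
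\end{proof}

\section{Tameness of the categories of coverings}

In this section we prove Theorem~\ref{intro tame}. Most of the work goes into Proposition~\ref{paths}, which says that on a connected rigid $K$-space all fiber functors on $\Cov^\et_X$ are isomorphic. By an \emph{interval} we mean a closed subinterval of $[0,1]$, possibly a point. Subdivisions are finite.

\subsection{Piecewise monomial paths}

For an interval $J$, let $\mc P$ be the set of continuous functions $J\to\mathbf R_{>0}$ which have the form $ct^q$, with $q\in\mathbf Q$, on each piece of some subdivision. It is stable under products, quotients, roots and maxima. Two distinct monomials agree for at most one $t>0$. Consequently, for $\varphi,\psi\in\mc P$ the set $\{\varphi\leq\psi\}$ is a finite union of intervals. For the same reason, a continuous function lies in $\mc P$ if its graph is covered by the graphs of finitely many members of $\mc P$.

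\begin{definition}
Let $U=\Spa R$ be affinoid. A continuous map $\gamma\colon J\to[U]$ is \emph{piecewise monomial} if for all $f\in R$ and $\varepsilon>0$ the function $|f|_\varepsilon\colon t\mapsto\max(|f(\gamma(t))|,\varepsilon)$ belongs to $\mc P$.
\end{definition}

\begin{lem}\label{pm}
Let $\gamma\colon J\to[U]$ be piecewise monomial.
\begin{enumerate}[(a)]
\item If $N\subseteq U$ is rational, then $\gamma^{-1}([N])$ is a finite union of intervals. On each of them, $\gamma$ is piecewise monomial as a path in $[N]$.
\item If $V\to U$ is finite, then every continuous lift of $\gamma$ to $[V]$ is piecewise monomial.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $N=\{|f_i|\leq|g|\text{ for all }i\}$, where the $f_i$ and $g$ generate the unit ideal. Choose $\varepsilon>0$ with $\max_i(|f_i|,|g|)>\varepsilon$ on $[U]$. Then $\gamma^{-1}([N])$ is cut out by the inequalities $|f_i|_\varepsilon\leq|g|_\varepsilon$, which gives the first claim. On this set $|g|=|g|_\varepsilon$, so for $a\in R$ we have
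\[
|a/g^m|_\delta=\max\bigl(|a|_{\delta\varepsilon^m}/|g|_\varepsilon^m,\ \delta\bigr).
\]
The elements $a/g^m$ are dense in $\mc O(N)$, and $|f|_\delta$ does not change when we add to $f$ an element of supremum norm at most $\delta$. The second claim follows.

(b) We may assume $\varepsilon\leq1$. Let $f\in\mc O(V)$ satisfy $\sum_{i=0}^da_if^i=0$, with $a_i\in R$ and $a_d=1$. At a point where $|f|>\varepsilon$, the largest value of $|a_if^i|$ is attained for two indices $i<j$. This value is at least $|f|^d$, so $|a_i|,|a_j|\geq\varepsilon^d$. Hence at every $t$ the continuous function $|f|_\varepsilon$ agrees with $\varepsilon$ or with one of the functions $(|a_i|_{\varepsilon^d}/|a_j|_{\varepsilon^d})^{1/(j-i)}$, all of which lie in $\mc P$.
\end{proof}

\subsection{Transport along a path}

In this subsection $X=\Spa A$, where $A$ is a $K$-affinoid domain. Let $\ov A$ be the integral closure of $A$ in an algebraic closure of $\Frac A$. For an affinoid $U=\Spa R$ in $\Et_X$, let $\wt U$ be the set of multiplicative seminorms on $R\otimes_A\ov A$ which restrict to a point of $[U]$, with the topology of pointwise convergence. As $R\otimes_A\ov A$ is integral over $R$, this space is compact Hausdorff by Tychonoff's theorem.

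For $z\in\wt X$, the completion $C_z$ of $\Frac(\ov A/\ker z)$ is algebraically closed, so $z$ defines a geometric point of $X$. The fiber of $\wt U\to\wt X$ over $z$ is $F_z(U)$. Indeed, the extensions $\mc H(u)/\mc H(x)$ for $U\to X$ are finite, so each point of this fiber has completed residue field $C_z$. It therefore comes from a unique continuous $A$-algebra map $R\to C_z$.

A continuous bijection of compact Hausdorff spaces is a homeomorphism. It follows that $U\mapsto\wt U$ takes products over $X$ to products over $\wt X$, and open immersions to closed embeddings. It also takes a Galois cover to a topological covering, because the group acts simply transitively on the fibers.

\begin{prop}\label{transport}
Let $\sigma\colon[0,1]\to\wt X$ be a continuous path whose projection to $[X]$ is piecewise monomial. Then $F_{\sigma(0)}\simeq F_{\sigma(1)}$ on $\Cov^\et_X$.
\end{prop}

\begin{proof}
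Let $Y$ be in $\Cov^\et_X$. Call a family $(y_t\in F_{\sigma(t)}(Y))_{t\in J}$ over an interval $J$ \emph{elementary} if it is induced by a morphism $U\to Y$ in $\Et_X$, with $U$ affinoid, and a continuous lift $J\to\wt U$ of $\sigma|_J$. Call a family over $[0,1]$ a \emph{sheet} if it is elementary on each piece of some subdivision. Morphisms of coverings take sheets to sheets. So it suffices to show that every element of every $F_{\sigma(t)}(Y)$ lies on exactly one sheet.

Two elementary families over $J$, coming from $U$ and $U'$, define a continuous map $J\to[U\times U']$. They agree exactly on the preimage of $U\times_YU'$, which is clopen by Theorem~\ref{main} and \eqref{clopen}. Thus they agree everywhere or nowhere. Passing to a common subdivision gives uniqueness.

For existence, use (A) to cover $X$ by finitely many charts $N\subseteq V\to W$ with $W$ rational and $Y_N$ in $\UFEt_N$. By Lemma~\ref{pm}(a), $\sigma^{-1}(\wt W)$ is a finite union of intervals. Over each of them the covering $\wt V\to\wt W$ pulls back to a union of finitely many continuous lifts of $\sigma$. By both parts of Lemma~\ref{pm}, the preimage of $\wt N$ under such a lift is again a finite union of intervals. The finitely many intervals so obtained cover $[0,1]$, because the charts cover $X$. Hence there is a subdivision on each piece $J$ of which $\sigma$ has a continuous lift $\rho\colon J\to\wt N$ to one of the charts.

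Now let $t\in J$ and $y\in F_{\sigma(t)}(Y)$. The point $(y,\rho(t))$ lies in a component of $Y_N$, which is finite \'etale over $N$. Lift it to a Galois cover $Z\to N$ dominating this component. Lifting $\rho$ along the covering $\wt Z\to\wt N$ through the chosen point gives an elementary family over $J$ containing $y$. Continuing across adjacent pieces produces a sheet.
\end{proof}

\subsection{Comparison of fiber functors}

To construct paths we use a version with parameters of Whyburn's lifting theorem for light open maps \cite{Whyburn}.

\begin{lem}\label{lifting}
Let $\pi\colon S\to D$ be a continuous open surjection of compact Hausdorff spaces with totally disconnected fibers. Let $h\colon D\times[0,1]\to D$ be continuous, with $h(y,0)=y$. Let $\Sigma$ be the set of continuous maps $\sigma\colon[0,1]\to S$ such that
\begin{equation}\label{over h}
\pi\sigma(t)=h(\pi\sigma(0),t)\quad\text{for all }t.
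\end{equation}
Then $\Sigma$ is compact for pointwise convergence, and $\sigma\mapsto\sigma(0)$ maps $\Sigma$ onto $S$.
\end{lem}

\begin{proof}
Recall that a component of a compact Hausdorff space is the intersection of its clopen neighborhoods. Let $\Sigma'$ be the compact space of all maps, continuous or not, satisfying \eqref{over h}. For $y\in D$ and $J=[s,t]$, put
\[
\Gamma(y,J)=\{(r,z)\in J\times S:\pi(z)=h(y,r)\}.
\]
Let $\Sigma_J$ consist of those $\sigma\in\Sigma'$ for which $(s,\sigma(s))$ and $(t,\sigma(t))$ lie in the same component of $\Gamma(\pi\sigma(0),J)$. If $\sigma\notin\Sigma_J$, then $\Gamma(\pi\sigma(0),J)$ is covered by two disjoint opens of $J\times S$, each containing one of these two points. As $J\times S$ is compact, this persists near $\sigma$. So $\Sigma_J$ is closed.

We claim that $\Sigma=\bigcap_J\Sigma_J$. The inclusion $\subseteq$ is clear. Let $\sigma$ lie in the intersection, fix $t$, and put $J_\varepsilon=[t-\varepsilon,t+\varepsilon]\cap[0,1]$. The component $\Gamma_\varepsilon$ of $(t,\sigma(t))$ in $\Gamma(\pi\sigma(0),J_\varepsilon)$ contains the graph of $\sigma|_{J_\varepsilon}$. The intersection of the nested compact connected sets $\Gamma_\varepsilon$ is connected and embeds in a fiber of $\pi$, so it is a point. Thus every neighborhood of $(t,\sigma(t))$ contains some $\Gamma_\varepsilon$, and $\sigma$ is continuous.

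By compactness, it remains to find $\sigma$ with a given value $\sigma(0)=z$ in finitely many given sets $\Sigma_J$. Put $y=\pi(z)$. Each projection $\Gamma(y,J)\to J$ is open and closed, so every non-empty clopen subset surjects onto $J$. By compactness, so does every component. Let $0=t_0<\dots<t_m$ include the endpoints of the given intervals. Successively choose $(t_{i+1},\sigma(t_{i+1}))$ in the component of $(t_i,\sigma(t_i))$ in $\Gamma(y,[t_i,t_{i+1}])$. Choose the other values arbitrarily, subject to \eqref{over h}.
\end{proof}

\begin{prop}\label{paths}
If $X$ is a connected rigid $K$-space, then the functors $F_{\ov x}$ on $\UCov^\et_X$, for all geometric points $\ov x$ of $X$, are isomorphic.
\end{prop}

\begin{proof}
By decomposing into components, it suffices to treat $\Cov^\et_X$. A geometric point $\ov x\colon\Spa(L,L^+)\to X$ lifts to every \'etale cover, so each $Y$ in $\Cov^\et_X$ splits over it. We may therefore replace $L^+$ by $L^\circ$. Then $\ov x$ has image $x\in[X]$, and $F_{\ov x}(Y)=\coprod_{y\mapsto x}\Hom_{\mc H(x)}(\mc H(y),L)$. Up to isomorphism this functor depends only on $x$. Any two points of $[X]$ are linked by a finite chain of irreducible components of affinoid opens, with consecutive members sharing a rank one point. Pulling back coverings to these components, we reduce to $X=\Spa A$ with $A$ a domain.

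Choose a finite injection $T=K\langle x_1,\dots,x_n\rangle\to A$ and put $D=[\Spa T]$. The ring $\ov A$ is the integral closure of the normal domain $T$ in an algebraic closure of $\Frac T$, and $\wt X$ consists of all extensions to $\ov A$ of points of $D$. Primes and absolute values extend along integral extensions, and their extensions to a normal extension are conjugate \cite[V, \S2 and VI, \S8]{Bou}. So $\wt X\to[X]$ and $\pi\colon\wt X\to D$ are surjective, and the fibers of $\pi$ are the orbits of $\Aut(\ov A/T)$. The quotient map $\pi$ is therefore open. Its fibers are profinite, as $\ov A$ is a filtered union of finite $T$-algebras.

For $y\in D$ and $t\in[0,1]$, let $h(y,t)\in D$ be the pullback of the Gauss seminorm of radius $t$ under the map $T\to\mc H(y)\langle w_1,\dots,w_n\rangle$ given by $x_i\mapsto x_i(y)+w_i$. Explicitly, if $f(x+w)=\sum_If_I(x)w^I$, then
\[
|f(h(y,t))|=\max_I|f_I(y)|\,t^{|I|}.
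\]
Since $f_I\to0$ in $T$, the map $h$ is continuous and each path $h(y,-)$ is piecewise monomial. We have $h(y,0)=y$. Moreover $h(y,1)$ is the Gauss point, because the Gauss norm of radius $1$ is invariant under translation by points of the unit polydisc.

Apply Lemma~\ref{lifting} with $S=\wt X$. For each of the finitely many $\xi\in[X]$ above the Gauss point, let $Z_\xi\subseteq[X]$ be the image of the set
\[
\{\sigma(0):\sigma\in\Sigma\text{ and }\sigma(1)\text{ lies over }\xi\}.
\]
The sets $Z_\xi$ are compact and cover $[X]$. By Lemma~\ref{pm}(b) and Proposition~\ref{transport}, every point of $Z_\xi$ has the same fiber functor as $\xi$, up to isomorphism. Thus the isomorphism classes of fiber functors partition $[X]$ into finitely many closed subsets. As $[X]$ is connected, there is only one class.
\end{proof}

\subsection{The fundamental groups}

For a topological group $\Pi$, let $\GSet{\Pi}$ be the category of discrete sets with a continuous action of $\Pi$. With its forgetful functor, it is the basic example of a tame infinite Galois category in the sense of \cite[\S7.2]{BS}. So the next result implies Theorem~\ref{intro tame}.

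\begin{thm}\label{tame}
Let $X$ be a connected rigid $K$-space. Let $F=F_{\ov x}$ be a fiber functor on $\UCov^\tau_X$, and give $\Pi=\Aut(F)$ the topology of pointwise convergence. Then $F\colon\UCov^\tau_X\to\GSet{\Pi}$ is an equivalence.
\end{thm}

\begin{proof}
The category $\UCov^\tau_X$ is stable under finite products and clopen subspaces. Its objects are decidable, and are disjoint unions of connected objects of $\Cov^\tau_X$. By Proposition~\ref{paths}, $F$ is non-empty on non-empty objects. Likewise, a morphism which is bijective on $F$ is bijective on all geometric fibers. It is then an isomorphism, since both it and its (open) diagonal are surjective.

We first check that the connected objects $Y$ form a set up to isomorphism, so that $\Pi$ is a set. Let $\kappa$ be an infinite cardinal bounding the number of points of $X$. Cover $X$ by at most $\kappa$ charts $N$ with $Y_N$ in $\UFEt_N$. Each component of each $Y_N$ has at most $\kappa$ points, and each point of $Y$ lies in the image of at most $\kappa$ such components. As $Y$ is connected, there are at most $\kappa$ components in all. So $Y$ is a quotient of a disjoint union of at most $\kappa$ finite \'etale covers of charts, and these form a set up to isomorphism.

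Next let $Y$ be connected and $y,y'\in F(Y)$. Proposition~\ref{paths}, applied to the rigid space $Y$, gives $F_y\simeq F_{y'}$ on $\UCov^\et_Y$. Composing with $Z\mapsto Z\times Y$ yields an element $g\in\Pi$. Naturality for the diagonal $Y\to Y\times Y$ shows that $gy=y'$. Hence, for any object $Y$, the functor $F$ identifies clopen subspaces of $Y$ with $\Pi$-stable subsets of $F(Y)$. Morphisms $Y\to Y'$ correspond, through their graphs, to clopen subspaces of $Y\times Y'$ which project isomorphically to $Y$. It follows that $F$ is fully faithful.

Finally, let $\Pi'\subseteq\Pi$ be an open subgroup. It contains the stabilizer of a point of $F(Y)$ for some connected $Y$. So $\Pi/\Pi'=F(Y)/F(R)$ for a clopen subspace $R\subseteq Y\times Y$. This $R$ is an equivalence relation, since inclusions between clopen subspaces of $Y^2$ or $Y^3$ can be tested on $F$. The quotient sheaf $Q=Y/R$ is decidable because $R$ is clopen, and so it lies in $\Et_X$ by Proposition~\ref{criterion}(a). Choose a $\tau$-cover of $X$ by spaces $U$ with $Y_U$ in $\UFEt_U$. Passing to components, we may take them connected. Proposition~\ref{criterion}(b) shows that $Q_U$ is in $\UFEt_U$. Thus $Q$ is an object of $\Cov^\tau_X$ with $F(Q)=\Pi/\Pi'$. Taking disjoint unions gives essential surjectivity.
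\end{proof}

The group $\Pi$ is denoted $\pi_1^{\mathrm{dJ},\tau}(X,\ov x)$ in \cite{ALY}. Together with Theorem~\ref{main}, we recover the final corollary of op.\ cit.

\begin{cor}
For a connected rigid $K$-space $X$, the disjoint unions of locally constant sheaves on $X_\proet$ form a category equivalent, via $F_{\ov x}$, to $\GSet{\pi_1^{\mathrm{dJ},\et}(X,\ov x)}$.
\end{cor}

\section{An admissible covering which is not overconvergent}

In this section we revisit the example of \cite[\S2.1]{ALY}. The use of Artin--Schreier coverings and the staggered gluing are taken from there. We take a disjoint union of periodic coverings, so that the verification involves only three points of the base.

\subsection{The construction}

Let $K$ have characteristic $p>0$ and pseudouniformizer $\varpi$. Let $X=\{r_1\leq|x|\leq r_2\}$, and pick $r\in|K^\times|^{\mathbf Q}$ with $r_1<r<r_2$. Consider the opens $U^+=\{|x|\geq r\}$, $U^-=\{|x|\leq r\}$ and $C=U^+\cap U^-$ of $X$. Write $\eta_s$ for the Gauss point of radius $s$.

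\begin{construction}
For each integer $n$ prime to $p$, choose $c_n\in K$ with $|\varpi|\leq|c_n|r^n<1$. Let $P_n\to X$ be the covering $y^p-y=f_n$, where $f_n=c_nx^n$. It splits over $C$, where $-\sum_{i\geq0}f_n^{p^i}$ converges to a solution.

For $n>0$, take copies of $P_n|_{U^+}$ and of $P_{-n}|_{U^-}$ indexed by $k\in\mathbf Z$. Over $C$, identify the $k$-th copies with
\[
C\times\{pk,\dots,pk+p-1\}\qquad\text{and}\qquad C\times\{pk+1,\dots,pk+p\}
\]
respectively. Gluing along $C\times\mathbf Z$ gives an \'etale $X$-space $Y_n$. Put $Y=\coprod_nY_n$, which is an object of $\Cov^\adm_X$.
\end{construction}

\begin{prop}\label{example}
The covering $Y$ is not an object of $\Cov^\oc_X$.
\end{prop}

\begin{proof}
We first note that $P_n$ has a single point above $\eta_s$ whenever $|f_n(\eta_s)|>1$. Otherwise $y^p-y=f_n$ has a solution in $\mc H(\eta_s)$, and $|y|=|f_n|^{1/p}<|f_n|$. The derivation $x\,d/dx$ of $K(x)$ does not increase the Gauss norm, so it extends to $\mc H(\eta_s)$ with the same property. Applying it to the equation gives $|f_n|=|nf_n|\leq|y|$, which is absurd.

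Suppose that $Y_\Omega$ lies in $\UFEt_\Omega$ for an overconvergent open $\Omega$ containing $\eta_r$. For some $\lambda>1$, the set $\Omega$ contains $\eta_s$ for all $s\in[r/\lambda,r\lambda]$. Choose $n>0$ prime to $p$ with $|\varpi|\lambda^n>1$. There is a clopen subspace $Z\subseteq(Y_n)_\Omega$, finite over $\Omega$, whose fiber $\Phi\subseteq\mathbf Z$ above $\eta_r$ is non-empty.

The intersection of $Z$ with a copy of $P_n|_{U^+}$ is finite \'etale over $\Omega\cap U^+$, so its degree is constant along the segment from $\eta_r$ to $\eta_{r\lambda}$. At $\eta_{r\lambda}$ this degree is $0$ or $p$, by the first paragraph. Hence $\Phi$ is a union of blocks $\{pk,\dots,pk+p-1\}$. The same argument at $\eta_{r/\lambda}$ shows that it is a union of blocks $\{pk+1,\dots,pk+p\}$. Therefore $\Phi=\mathbf Z$, contradicting the finiteness of $Z$.
\end{proof}

\end{document}
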